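# CONTROLLED AND CONTINUOUSLY CONTROLLED K-THEORY IN ALL DEGREES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We extend the exact sequences of Anderson, Connolly and Munkholm, [ACM], relating $\epsilon$-controlled and continuously controlled $K$-theory, to all degrees, and we remove the hypothesis on path components from their reduced versions. We also compute all terms of the basic sequence, for an arbitrary map to a compact metric space, by means of Čech homology with coefficients in the $K$-theory of local fundamental groups.

## 1. INTRODUCTION.

**1.1. The main results.** We prove three theorems. Throughout, $R$ is a ring with unit, and $R=\mathbb Z$ whenever reduced groups occur.

**Theorem 1.1.** *For every map $p:E\to B$ with $B$ compact metric, and every $n\in\mathbb Z$, there are natural short exact sequences*

$$0\to\lim{}^1K_{n+1}(B;p)_\epsilon\to K^{cc}_{n+1}(c(B_+),B_+;\mathring c(p_+))\to K_n(B;p)_c\to0,$$

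$$0\to\lim{}^1\tilde K_{n+1}(B;p)_\epsilon\to \tilde K^{cc}_{n+1}(c(B_+),B_+;\mathring c(p_+))\to \tilde K_n(B;p)_c\to0.$$

**Theorem 1.2.** *Let $C$ be a tame closed subset of a compact metrizable space $\overline Y$. Put $Y=\overline Y-C$, and let $p:Holink(C,\overline Y)\to C$ be the evaluation map. There is a natural chain complex, infinite in both directions,*

$$\cdots\to K_n(C;p)_c\to K_n(Y)\to K_n^{cc}(\overline Y,C;id_Y)\to K_{n-1}(C;p)_c\to\cdots .$$

*Its homology at $K_n^{cc}(\overline Y,C;id_Y)$ is naturally isomorphic to $\lim^1K_n(C;p)_\epsilon$, and it is exact everywhere else. The same holds for the reduced groups.*

For a space $X$, let $\mathbb K(X)$ be the wedge, over the path components of $X$, of the nonconnective spectra $\mathbb K(R\pi_1)$. For a finite open cover $\mathcal U=\{U_a\}_{a\in A}$ of $B$, put $U_\sigma=\bigcap_{a\in\sigma}U_a$ and

$$\mathbb H(\mathcal U;p)=\operatorname*{hocolim}_{\emptyset\ne\sigma\subseteq A}\mathbb K(p^{-1}U_\sigma),\qquad H_n(\mathcal U;p)=\pi_n\mathbb H(\mathcal U;p).$$

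**Theorem 1.3.** *For $p$ and $n$ as in Theorem 1.1, there is a natural isomorphism of pro-groups*

$$\{K_n(B;p)_\epsilon\}_\epsilon\cong\{H_n(\mathcal U;p)\}_{\mathcal U},$$

*and a natural isomorphism*

$$K^{cc}_{n+1}(c(B_+),B_+;\mathring c(p_+))\cong\pi_n\operatorname*{holim}_{\mathcal U}\mathbb H(\mathcal U;p).$$

**Remarks: 1)** In [ACM], Theorem 1.1 is proved for $n\le0$, and Theorem 1.2 at the term $K_1^{cc}$ and to the right of it. The case $n=1$ is conjectured there.

**2)** The reduced statements of [ACM] assume that all path components are open, and the need for this is left undecided. We make no such assumption.

**3)** Theorem 1.3 places no local condition on $p$ and no bound on the dimension of $B$. The pro-isomorphism is asserted one degree at a time. $\square$

**Corollary 1.4.** *Suppose that $p$ has an iterated mapping cylinder structure over a finite complex, or is a Hurewicz fibration over a compact ANR. Then $\{K_n(B;p)_\epsilon\}$ and $\{\tilde K_n(B;p)_\epsilon\}$ are pro-isomorphic to constant systems for all $n$. In particular, Conjecture 7.2 of [ACM] holds.*

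Some hypothesis is necessary here. In Section 8 we give examples in which the $\lim^1$ terms of Theorems 1.1 and 1.2 are uncountable. We also show that the groups $K_*(B;p)_c$ admit no exact Mayer–Vietoris sequence in general. Thus the folklore expectation recorded as (B) in [ACM, §1.2] fails for arbitrary maps.

The $cc$ groups above are those of Anderson and Munkholm, [AM], as used in [ACM], and $K_n(B;p)_c=\lim K_n(B;p)_\epsilon$. For $n\ge0$ we define $K_n(B;p)_\epsilon$ by group completing a nerve of $\epsilon$-isomorphisms. The reduced groups are homotopy groups of cofibres of assembly maps. In degrees $\le1$ these definitions recover those of [ACM], up to pro-isomorphism in the case of the inverse systems (Propositions 3.5 and 7.2).

**1.2. Background.** Squeezing for $K_0$ and $K_1$ over polyhedra is known from work of Ferry and Pedersen; see [P] and [ACM, §7]. Bartels, [B], treats squeezing in higher $K$-theory through categories in which control improves at infinity. Pedersen and Yamasaki, [PY], prove stability in $L$-theory.

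The closest work on higher $\epsilon$-controlled groups is Quinn's, [Q]. He builds $\epsilon$-controlled $K$-theory spaces out of chain complexes. For stratified systems of fibrations over ANRs he identifies their homotopy limit with homology, and in the finite dimensional case he gives a stability theorem. Corollary 1.4 is the counterpart of these results for the present groups, and we claim no priority for it. Our contribution is the comparison with continuous control in all degrees, and the computation for arbitrary maps, where stability fails. We do not compare our model with Quinn's, or with the unpublished $\epsilon$-controlled $K_2$ mentioned in [ACM, §6].

**1.3. Sources of the methods.** The proof in [ACM] manipulates elementary matrices. Ours identifies the $cc$ theory with the mapping torus of the shift on the $K$-theory of a category of sequences.

Categories of sequences are used in [BLR] and [BL]. Passing to products in order to make quantitative statements qualitative is a known device in operator $K$-theory; see [OY] and [GWY]. Willett and Yu, [WY], prove a Milnor sequence for controlled $KK$-theory. The proof of Proposition 3.4 uses a variant of Waldhausen's swallowing lemma, [W]. That of Theorem 4.2 uses the standard argument for coarse homotopy invariance (see [HPR] and [BE]), and a comparison of bounded with continuous control in the spirit of [ACFP].

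## 2. GEOMETRIC MODULES AND INVERSE SYSTEMS.

**2.1. Conventions.** We let $\mathbb N=\{1,2,\dots\}$. Products of metric spaces have the maximum metric. Limits and colimits of spectra are homotopy limits and colimits.

For an additive category $\mathcal A$, let $K^\oplus(\mathcal A)$ be the connective spectrum obtained by group completing the groupoid $\operatorname{iso}\mathcal A$. Let $\mathbb K\mathcal A$ be the nonconnective $K$-theory spectrum, with homotopy groups $K_n\mathcal A$. Its connective cover is $K^\oplus$ of the idempotent completion. We use three known facts.

* **(K1)** $K^\oplus$ and $\mathbb K$ preserve filtered colimits. They also preserve arbitrary products, by [C]; see [KW, Theorems 1.2 and 4.1].
* **(K2)** If $\mathcal A$ is Karoubi filtered by $\mathcal A'$, then $\mathbb K\mathcal A'\to\mathbb K\mathcal A\to\mathbb K(\mathcal A/\mathcal A')$ is a cofibre sequence, [CP].
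* **(K3)** A direct sum of two functors induces the sum of the induced maps. In particular, $\mathbb K$ vanishes on flasque categories.

We follow [ACM, §§2–3] for geometric algebra. A *module* on $E$ is a set with a function to $E$; it is finite unless we say otherwise. A *morphism* is a matrix whose entries are $R$-linear combinations of Moore paths between the corresponding points. A *homotopy* is such a matrix of end point fixing homotopies. Modules and homotopy classes form an additive category $\mathcal F(E)$, and $\mathbb K(E)=\mathbb K\mathcal F(E)$.

A *controlled space* $(B;p)$ is a map $p:E\to B$ with $B$ locally compact metric. Morphisms are commutative squares, and homotopies are morphisms defined on $(B\times[0,1];p\times1)$. We write $(U;p)$ for the restriction over an open set $U$, and $(pt;X)$ for the map $X\to pt$. The $\epsilon$-controlled and $cc$ groups are considered only for compact $B$.

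A path or homotopy has *bound $\epsilon$* if its image in $B$ is within $\epsilon$ of the image of each end point. Thus diameter $\le\epsilon$ implies bound $\epsilon$, which implies diameter $\le2\epsilon$. Let $\operatorname{Hom}_\epsilon(M,N)$ be the group of morphisms of bound $\epsilon$, modulo homotopies of bound $\epsilon$. Bounds add under composition. A morphism is *constant* if all its paths are constant.

**2.2. Towers.** A *tower* is an inverse system $A=\{A_\epsilon\}_{\epsilon>0}$. A *level set* is a set $I$ with a function $h:I\to\mathbb N$. A map of level sets is a function $f$ such that $h(f(i))\to\infty$ as $h(i)\to\infty$. We give $\mathbb N$ the level $h(i)=i$. "Almost all $i$" means all $i$ of sufficiently high level. A *gauge* is a family of numbers $\epsilon_i>0$ tending to $0$ as $h(i)\to\infty$. Gauges form a directed set under $\le$. Put

$$\prod\nolimits'X_i=\operatorname*{colim}_k\prod_{h(i)\ge k}X_i,\qquad A^\natural(I)=\operatorname*{colim}_{\text{gauges}}\prod\nolimits'A_{\epsilon_i}.$$

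This makes sense for groups, categories and spectra, and it is contravariant in $I$. For abelian groups, $A\mapsto A^\natural$ is exact, and it is functorial for morphisms of pro-groups.

**Lemma 2.1.** *Let $A,A'$ be towers of abelian groups. Every homomorphism $\theta:A^\natural(I)\to A'^\natural(I)$ which is natural in $I$ is induced by a unique morphism of pro-groups $A\to A'$. In particular, a natural isomorphism comes from a pro-isomorphism.*

**Proof:** This is a form of Yoneda's lemma. Let $J=\coprod_kA_{1/k}$, with the $k$th summand in level $k$, and let $u\in A^\natural(J)$ be the tautological element. Any element of any $A^\natural(I)$ can be represented with a gauge of the form $1/k_i$, and is therefore a pullback of $u$.

The element $\theta(u)$ is represented by functions $\theta_k:A_{1/k}\to A'_{\eta_k}$, for large $k$, with $\eta_k\downarrow0$. Apply naturality to the two projections and the addition $\coprod_kA_{1/k}^2\to J$. Apply it also to the inclusion and the bonding map $\coprod_kA_{1/(k+1)}\to J$. It follows that, after enlarging the null sequence $(\eta_k)$ and omitting finitely many $k$, the $\theta_k$ are additive and commute with the bonding maps. They define a pro-morphism which agrees with $\theta$ on $u$, hence everywhere. A pro-morphism which kills $u$ is zero, so we have uniqueness. $\square$

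Let $sh$ be the endomorphism of $A^\natural(\mathbb N)$ induced by $i\mapsto i+1$.

**Lemma 2.2.** *Take $I=\mathbb N$. Let $A$ be a tower of abelian groups and $T$ a tower of spectra.*

(a) *$A^\natural\cong\lim_\epsilon\prod'A_\epsilon$, and $\lim^1_\epsilon\prod'A_\epsilon=0$.*

(b) *The endomorphism $1-sh$ of $A^\natural$ has kernel $\lim A$ and cokernel $\lim^1A$.*

(c) *The fibre of $1-sh:T^\natural\to T^\natural$ is $\operatorname{holim}T$.*

**Proof:** Let $x^k\in\prod'A_{1/k}$ be compatible elements. Choose representatives, and $i_1<i_2<\cdots$ such that $x^k_i$ maps to $x_i^{k-1}$ for $i\ge i_k$. Setting $x_i=x_i^k$ for $i_k\le i<i_{k+1}$ gives a preimage in $A^\natural$. If $x\in A^\natural$ maps to zero, choose the $i_k$ so that $x_i$ dies in $A_{1/k}$ for $i\ge i_k$. This gives a gauge at which $x$ vanishes. Given any $y^k\in\prod'A_{1/k}$, the elements $x_i^k=\sum_{k\le l\le i}y^l_i$ solve $x^k-x^{k+1}=y^k$. This proves (a).

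For (b), apply $\lim$ to the exact sequences

$$0\to A_\epsilon\to\prod\nolimits'A_\epsilon\xrightarrow{1-sh}\prod\nolimits'A_\epsilon\to0 .$$

For (c), part (a) gives $T^\natural\simeq\operatorname{holim}\prod'T_\epsilon$, and the displayed sequences show that the fibre of $1-sh$ on $\prod'T_\epsilon$ is $T_\epsilon$. $\square$

## 3. HIGHER CONTROLLED K-THEORY.

**3.1. Definition of $K_n(B;p)_\epsilon$.** For $m\ge0$ we define an additive category $\mathcal N_m^\epsilon$. An object consists of modules $M_0,\dots,M_m$ on $E$ and elements $f_{ab}\in\operatorname{Hom}_\epsilon(M_b,M_a)$ such that

$$f_{ab}f_{bc}=f_{ac}\quad\text{in }\operatorname{Hom}_{2\epsilon}(M_c,M_a),\qquad0\le a,b,c\le m.$$

Thus the $f_{aa}$ are $\epsilon$-idempotents, and the other $f_{ab}$ are compatible $\epsilon$-isomorphisms between them. A morphism is a family of constant morphisms $u_a:M_a\to M_a'$ with $u_af_{ab}=f'_{ab}u_b$ in $\operatorname{Hom}_\epsilon$. Omitting and repeating indices makes $\mathcal N^\epsilon_\bullet$ a simplicial additive category.

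**Definition 3.1.** *Let $K(B;p)_\epsilon=|m\mapsto K^\oplus(\mathcal N_m^\epsilon)|$, and let $K_n(B;p)_\epsilon=\pi_nK(B;p)_\epsilon$ for $n\ge0$. For $n\le0$ put inductively*

$$K_{n-1}(B;p)_\epsilon=\operatorname{Coker}\big[K_n(B;p)_\epsilon\to K_n(B\times S^1;p\times1)_\epsilon\big].$$

Given $(B;p)$ and $(B';p')$, call $f:E\to E'$ a *$(\delta,\epsilon)$-map* if $4\delta\le\epsilon$, and $\operatorname{diam}p'f(S)\le\epsilon$ for every $S\subseteq E$ with $\operatorname{diam}p(S)\le4\delta$. Such a map induces $f_*:K_n(B;p)_\delta\to K_n(B';p')_\epsilon$ for all $n$. By uniform continuity, the pro-groups are therefore functors of $(B;p)$.

**Lemma 3.2.** *Let $F:E\times[0,1]\to E'$ be a $(\delta,\epsilon)$-map, where $E\times[0,1]$ is controlled over $B$ through the projection to $E$. Then $F_{0*}=F_{1*}:K_n(B;p)_\delta\to K_n(B';p')_\epsilon$.*

**Proof:** Let $\tau:[m]\to[1]$ be monotone. Send $(M_a,f_{ab})$ to $(F_{\tau(a)}M_a,f^\tau_{ab})$, where each path $\omega$ of $f_{ab}$ is replaced by $F\circ(\omega,\lambda)$, for a path $\lambda$ in $[0,1]$ joining $\tau(a)$ and $\tau(b)$. Since $[0,1]$ is convex, the classes $f^\tau_{ab}\in\operatorname{Hom}_\epsilon$ are independent of the choices and satisfy the required relations. These additive functors $\mathcal N_m^\delta\to\mathcal N_m^\epsilon$ form a simplicial homotopy. For $n<0$, apply this to the product of $F$ with the identity of a torus. $\square$

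**3.2. The category of null families.** Fix a level set $I$ and a controlled space $(B;p)$. An object of $\mathcal S(B;p)=\mathcal S^I(B;p)$ is a family $(M_i)$ of modules on $E$, almost all of which lie over one compact subset of $B$. Families which agree for almost all $i$ are identified. The morphisms are

$$\operatorname{Hom}(M,N)=\operatorname*{colim}_{\text{gauges}}\prod\nolimits'\operatorname{Hom}_{\epsilon_i}(M_i,N_i).$$

A sum of two gauges is a gauge, so this is an additive category. It is functorial in $I$. It is also functorial in $(B;p)$, because continuous maps are uniformly continuous near compact sets. By (K1),

$$\mathbb K\mathcal S(pt;X)\simeq\prod\nolimits'\mathbb K(X).\tag{1}$$

**Lemma 3.3.** (a) *If $B=U\cup V$ with $U,V$ open, then $\mathbb K\mathcal S(B;p)$ is the pushout of $\mathbb K\mathcal S(U;p)\leftarrow\mathbb K\mathcal S(U\cap V;p)\to\mathbb K\mathcal S(V;p)$.*

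(b) *Homotopic morphisms of controlled spaces induce the same map on $K_*\mathcal S$.*

**Proof:** (a) We omit $p$. Suppose that one end of a morphism lies over a compact set $C$, and let $C'$ be a compact neighborhood of $C$. For almost all $i$, the paths of the morphism lie over $C'$, and the same is true of homotopies. Hence $\mathcal S(U)$ is a full subcategory of $\mathcal S(B)$, and the summands $M|C$, for $C\subseteq U$ compact, give a Karoubi filtration. The functor

$$\mathcal S(V)/\mathcal S(U\cap V)\to\mathcal S(B)/\mathcal S(U)$$

is full. It is essentially surjective, because a compact set in $B$ is the union of a compact subset of $U$ and one of $V$. If a morphism of $\mathcal S(V)$ factors through $N\in\mathcal S(U)$, then it factors through $N|C'$ for some compact $C'\subseteq V$, and $N|C'$ belongs to $\mathcal S(U\cap V)$. So the functor is faithful. Now use (K2).

(b) Let $\iota_t:E\to E\times[0,1]$ be the inclusion at time $t$. Define an additive functor $\mathcal S(B;p)\to\mathcal S(B\times[0,1];p\times1)$ by

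$$F(M)_i=\bigoplus_{0<j<h(i)}\iota_{j/h(i)}M_i .$$

Paths of length $1/h(i)$ in the $[0,1]$ direction give a natural isomorphism $\iota_0\oplus F\cong F\oplus\iota_1$. By (K3), $\iota_{0*}=\iota_{1*}$. $\square$

**Proposition 3.4.** *Let $B$ be compact. Then $K(B;p)^\natural(I)$ is the connective cover of $\mathbb K\mathcal S^I(B;p)$, and*

$$K_n(B;p)^\natural(I)\cong K_n\mathcal S^I(B;p)\qquad\text{for all }n\in\mathbb Z .$$

*These identifications are natural in $I$ and in $(B;p)$.*

**Proof:** Geometric realization of connective spectra commutes with products, since each homotopy group depends only on a fixed finite skeleton. So (K1) gives

$$K(B;p)^\natural\simeq|m\mapsto K^\oplus(\mathcal N_m^\natural)|.$$

Let $\mathcal P$ be the idempotent completion of $\mathcal S(B;p)$. An object of $\mathcal N_m^\natural$ is a system $(M_a,f_{ab})$ in $\mathcal S(B;p)$ with $f_{ab}f_{bc}=f_{ac}$. In other words, it is a list of $m+1$ objects $(M_a,f_{aa})$ of $\mathcal P$ with compatible isomorphisms between them. The morphisms are the compatible lists of germs of constant morphisms.

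Let $\mathcal P_m$ have the same objects, but allow all compatible lists of morphisms of $\mathcal P$. Then $\mathcal P_0=\mathcal P$, and all simplicial operators of $\mathcal P_\bullet$ are equivalences. The rule $u_a\mapsto u_af_{aa}$ defines a simplicial additive functor $\mathcal N_\bullet^\natural\to\mathcal P_\bullet$.

By the description just given, $\operatorname{iso}\mathcal N_m^\natural$ is the homotopy fibre product of $m+1$ copies of the groupoid $\operatorname{iso}\mathcal N_0^\natural$ over $\operatorname{iso}\mathcal P$. On classifying spaces, $\operatorname{iso}\mathcal N^\natural_\bullet$ is thus the Čech nerve of $\operatorname{iso}\mathcal N_0^\natural\to\operatorname{iso}\mathcal P$. This functor is onto on objects, and the Čech nerve of a $\pi_0$-surjective map realizes to its target. Hence $|\operatorname{iso}\mathcal N^\natural_\bullet|\to|\operatorname{iso}\mathcal P_\bullet|$ is an equivalence. Group completion commutes with realization, so $K(B;p)^\natural\simeq K^\oplus(\mathcal P)$. This settles $n\ge0$.

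Lemma 3.3, applied to a cover of $S^1$ by two arcs, identifies $K_{n-1}\mathcal S(B;p)$ with the cokernel of $K_n\mathcal S(B;p)\to K_n\mathcal S(B\times S^1;p\times1)$. Since $\natural$ is exact, the negative degrees follow by downward induction. $\square$

By Lemmas 2.1 and 3.3(b), it follows that homotopic morphisms induce the same morphism of the pro-groups $\{K_n(B;p)_\epsilon\}$.

**3.3. The groups of Anderson, Connolly and Munkholm.**

**Proposition 3.5.** *For $n\le1$, the tower $\{K_n(B;p)_\epsilon\}$ is naturally pro-isomorphic to the tower so denoted in [ACM].*

**Proof:** Our $K_0(B;p)_\epsilon$ is the Grothendieck group of $\epsilon$-idempotents, modulo the relation which identifies the two vertices of an object of $\mathcal N_1^\epsilon$. The equations for such an object are (10) and (11) of [ACM]. So the groups agree for $n=0$. For $n<0$, the towers of [ACM], which are those of [RY], satisfy the cokernel formula of Definition 3.1 up to natural pro-isomorphism, by [ACM, Proposition 3.10].

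Write $K'_1$ for the degree one tower of [ACM]. Its elements are classes of $\epsilon$-automorphisms, added by direct sum. The class is unchanged by stabilization, by relabelling bases, by small homotopies, and by multiplication with an $\epsilon$-elementary automorphism. Hence an automorphism $\varphi=(\varphi_i)$ in $\mathcal S=\mathcal S^I(B;p)$ has a class $([\varphi_i])\in(K_1')^\natural(I)$.

Since $\psi\oplus\psi^{-1}$ is a product of six elementary automorphisms, this class is additive under composition. It is invariant under isomorphism, because isomorphic automorphisms of $M$ and $N$ become conjugate on $M\oplus N$. We get a natural surjection $K_1\mathcal S\to(K_1')^\natural$.

By [ACM, Proposition 3.2], there is a universal constant $k$ such that an $\epsilon$-automorphism with zero class is, after stabilization, $k\epsilon$-homotopic to a product of thirteen $\epsilon$-elementary automorphisms. So an automorphism with zero class in $(K_1')^\natural$ is stably a product of thirteen elementary automorphisms of $\mathcal S$. The surjection is therefore injective. Proposition 3.4 and Lemma 2.1 complete the proof. $\square$

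## 4. CONTINUOUS CONTROL AND THE SHIFT.

**4.1. Recollections from [ACM].** Let $\xi=(B\xleftarrow{p}E\xrightarrow{q}X)$, with $B$ compact metric. The open mapping cylinder $cyl(q)=X\amalg E\times(0,\infty)$ has the teardrop topology. This is the coarsest topology for which $E\times(0,\infty)$ is an open subspace and the map to $X\times[0,\infty)$ is continuous. We call the last coordinate the *height*.

Let $\mathcal C(\xi)$ be the category $\mathcal{GM}^{cc}(c(\xi))$ of [ACM, §4.1]. Its objects are possibly infinite modules on $cyl(q)$, with finitely many basis elements below any given height. By compactness of $B$ (cf. [ACM, Lemma 5.3]), column finiteness and continuous control together amount to the following condition on morphisms and on homotopies:

> For all $t,\delta>0$, all but finitely many of the terms of the matrix lie in $E\times(t,\infty)$ and have diameter $\le\delta$ in $B$.

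Put $\mathbb K^{cc}(\xi)=\mathbb K\mathcal C(\xi)$. By [ACM, Definition 4.1], for $j\ge1$ one has $K_j^{cc}(\xi)=K_j\mathcal C(\xi)$ and $K^{cc}_{1-j}(\xi)=K_1^{cc}(\Sigma^j\xi)$. Here $\Sigma\xi=(\Sigma B\leftarrow E'\to X)$, with $E'$ the double mapping cylinder of $X\leftarrow E\to X$. We also need $\xi_+=(B_+\leftarrow E\amalg X\to X)$. When $X$ is a point, $K_*^{cc}(\xi_+)$ is the $cc$ group of Theorem 1.1.

Define an additive category $\mathcal G(B;p)$ as follows. An object is a sequence $(M_k)_{k\in\mathbb N}$ of finite modules on $E$. A morphism is represented by a null sequence $(\epsilon_k)$ and a row and column finite matrix with entries $f_{kl}\in\operatorname{Hom}_{\epsilon_k}(M_l,N_k)$. Two such are identified if, after enlarging the null sequence, they agree for large $k$.

**Lemma 4.1.** *There is a natural cofibre sequence $\mathbb K(X)\to\mathbb K^{cc}(\xi)\to\mathbb K\mathcal G(B;p)$.*

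**Proof:** The finite modules form a subcategory $\mathcal F(cyl(q))\simeq\mathcal F(X)$, which Karoubi filters $\mathcal C(\xi)$. Define $\mathcal C(\xi)\to\mathcal G(B;p)$ by discarding the finitely many basis elements and terms which meet $X$, collecting the basis elements of height in $(k-1,k]$ into $M_k$, and projecting to $E$. This functor is essentially surjective.

Paths and homotopies in $E$ can be lifted by letting the height vary linearly between the end points. Row and column finiteness ensures that the lifts satisfy the control condition, so the functor is full. Any controlled lift is homotopic to the linear one, by convex combination of heights. Thus a morphism maps to zero exactly when it is homotopic to one with finitely many terms, that is, when it factors through a finite module. Apply (K2). $\square$

**4.2. The mapping torus.** For any controlled space put

$$\mathbb D(B;p)=\operatorname{fibre}\big[1-sh:\mathbb K\mathcal S^{\mathbb N}(B;p)\to\mathbb K\mathcal S^{\mathbb N}(B;p)\big].$$

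By Lemma 3.3, $\mathbb D$ satisfies Mayer–Vietoris for open sets and takes homotopy equivalences to equivalences. By (1), $\mathbb D(pt;X)\simeq\mathbb K(X)$.

**Theorem 4.2.** *For compact $B$ there is a natural equivalence $\mathbb K\mathcal G(B;p)\simeq\Sigma\mathbb D(B;p)$.*

**Proof:** Give $\mathbb N\times\mathbb Z$ the level $h(k,j)=k$, and identify $\mathbb N$ with $\mathbb N\times0$. For $Z\subseteq\mathbb N\times\mathbb Z$ we define a category $\mathcal B(Z)$. An object is a family $(M_z)_{z\in Z}$ of finite modules on $E$. A morphism is represented by a number $r$, a null sequence $(\epsilon_k)$, and a matrix of elements $f_{zw}\in\operatorname{Hom}_{\epsilon_{h(z)}}(M_w,N_z)$ which vanish for $d(z,w)>r$. Two such are identified if, after enlarging the null sequence, they agree for large $h(z)$.

Call a function *uniform* if, for each $r$, the images of pairs at distance $\le r$ are at bounded distance. The categories $\mathcal B(Z)$ are functorial for inclusions. For sets with finitely many points in each level, they are also functorial for finite-to-one uniform maps, by summing over fibres. They have two further properties.

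First, suppose that $Z=Z_0\cup Z_1$, and that for each $r$ the points of $Z$ within $r$ of both $Z_0$ and $Z_1$ are at bounded distance from $Z_0\cap Z_1$. Then $\mathbb K\mathcal B$ takes this decomposition to a pushout. Indeed, the objects supported at bounded distance from a subset $Z'$ form a Karoubi filtering subcategory equivalent to $\mathcal B(Z')$. The proof of Lemma 3.3(a) then applies, with bounded neighborhoods in place of compact ones.

Second, suppose that $Z$ is mapped into itself by $T(k,j)=(k,j+1)$, and that $j$ is bounded below in each level. Then $\bigoplus_{m\ge0}T^m$ is a functor on $\mathcal B(Z)$, because $T$ preserves levels and distances. Hence $\mathcal B(Z)$ is flasque. The same holds with the $j$ direction reversed.

*Step 1: cylinders.* Let $P\subseteq\mathbb N$, let $\ell:P\to\mathbb Z_{\ge0}$ be uniform, and put

$$W_\ell=\{(k,j):k\in P,\ 0\le j\le\ell(k)\}.$$

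The decomposition $P\times\mathbb Z=\{j\ge0\}\cup\{j\le\ell(k)\}$ satisfies the condition above, and both pieces give flasque categories. Hence $\Sigma\mathbb K\mathcal B(W_\ell)\simeq\mathbb K\mathcal B(P\times\mathbb Z)$, compatibly with the inclusion $P=W_0\subseteq W_\ell$. It follows that this inclusion, and the projection $W_\ell\to P$, induce equivalences on $\mathbb K\mathcal B$.

*Step 2: the inclusion $\mathcal B(\mathbb N)\subseteq\mathcal G=\mathcal G(B;p)$ is a $\mathbb K$-equivalence.* Let $\phi:\mathbb N\to\mathbb N$ be a monotone surjection, and put $\ell(k)=k-\phi(k)$. By Step 1, the sections $k\mapsto(k,0)$ and $k\mapsto(k,\ell(k))$ of $W_\ell\to\mathbb N$ induce the same map on $K_*\mathcal B$. Compose them with the finite-to-one uniform map $W_\ell\to\mathbb N$, $(k,j)\mapsto k-j$. We find that $\phi_*$ is the identity of $K_*\mathcal B(\mathbb N)$.

Let $\mathcal G_\phi\subseteq\mathcal G$ consist of all objects, and of the morphisms having a representative for which $|\phi(k)-\phi(l)|$ is bounded on the nonzero entries. It contains $\mathcal B(\mathbb N)$. Summing over the fibres of $\phi$ is an equivalence of categories $\mathcal G_\phi\to\mathcal B(\mathbb N)$, and its restriction to $\mathcal B(\mathbb N)$ is $\phi_*$. So $\mathcal B(\mathbb N)\subseteq\mathcal G_\phi$ is a $\mathbb K$-equivalence.

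For any row and column finite set $Q\subseteq\mathbb N^2$ there is a $\phi$ with $|\phi(k)-\phi(l)|\le1$ on $Q$: choose its fibres successively, each sufficiently long. Hence $\mathcal G$ is the union of the $\mathcal G_\phi$. Given $\phi_1$ and $\phi_2$, take for $Q$ the set of pairs with $|\phi_\nu(k)-\phi_\nu(l)|\le1$ for some $\nu$. The resulting $\mathcal G_\phi$ contains both $\mathcal G_{\phi_\nu}$. So the union is directed, and (K1) finishes this step.

*Step 3: cutting the ray.* Let $J_m=\mathbb N\cap[m^2,(m+1)^2]$. Let $Z_0$ and $Z_1$ be the unions of the $J_m$ with $m$ even and odd, respectively. We get a cofibre sequence

$$\mathbb K\mathcal B(Z_0\cap Z_1)\to\mathbb K\mathcal B(Z_0)\vee\mathbb K\mathcal B(Z_1)\to\mathbb K\mathcal B(\mathbb N).$$

The gaps between squares tend to infinity, so morphisms in $\mathcal B(Z_0\cap Z_1)$ are eventually diagonal. Thus the first term is $\mathbb K\mathcal S^{\mathbb N}$.

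For the same reason, the function $\ell(m^2)=2m+1$ on the even squares is uniform, and $(k,j)\mapsto k+j$ is a bijection $W_\ell\to Z_0$ which is uniform in both directions. The same applies to $Z_1$. By Step 1, collapsing each $J_m$ to a point identifies the middle term with $\mathbb K\mathcal S^{even}\vee\mathbb K\mathcal S^{odd}=\mathbb K\mathcal S^{\mathbb N}$.

Let $\kappa$ be the automorphism $(1,-1)$ of this wedge. Since $J_m$ contains the two squares $m^2$ and $(m+1)^2$, the first map of the sequence is $\kappa(1+sh)$. Finally $sh$ anticommutes with $\kappa$, so $\kappa(1+sh)\kappa=1-sh$. Hence $\mathbb K\mathcal B(\mathbb N)$ is the cofibre of $1-sh$. $\square$

**Corollary 4.3.** *Naturally in $\xi$, the spectrum $\mathbb K^{cc}(\xi)$ is the cofibre of $q_*:\mathbb D(B;p)\to\mathbb D(pt;X)$, and $\mathbb K^{cc}(\xi_+)\simeq\Sigma\mathbb D(B;p)$. Moreover, $\pi_n\mathbb K^{cc}(\xi)\cong K_n^{cc}(\xi)$ for all $n\in\mathbb Z$.*

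**Proof:** For $\xi_0=(pt\leftarrow X=X)$, translation in the height shows that $\mathcal C(\xi_0)$ is flasque. So the connecting map $\mathbb D(pt;X)\to\mathbb K(X)$ given by Lemma 4.1 and Theorem 4.2 is an equivalence. Naturality for $\xi\to\xi_0$ gives the first claim. For $\xi_+$, the map in question is $(q_*,1):\mathbb D(B;p)\vee\mathbb D(pt;X)\to\mathbb D(pt;X)$. This gives the second.

Cover $\Sigma B$ by the complements of the two poles. As controlled spaces, these are homotopy equivalent to $(pt;X)$, and their intersection is homotopy equivalent to $(B;p)$. Mayer–Vietoris for $\mathbb D$ and the first claim give $\mathbb K^{cc}(\Sigma\xi)\simeq\Sigma\mathbb K^{cc}(\xi)$. This proves the last claim. $\square$

## 5. THE EXACT SEQUENCES.

**Theorem 5.1.** *Let $\xi=(B\xleftarrow{p}E\to X)$ with $B$ compact metric. For all $n\in\mathbb Z$ there is a natural exact sequence*

$$0\to\lim{}^1K_{n+1}(B;p)_\epsilon\to K^{cc}_{n+1}(\xi_+)\to K_n(B;p)_c\to0 .$$

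*There is also a natural chain complex*

$$\cdots\to K_n(B;p)_c\to K_n(X)\to K^{cc}_n(\xi)\to K_{n-1}(B;p)_c\to\cdots$$

*whose only homology is $\lim^1K_n(B;p)_\epsilon$, at the terms $K_n^{cc}(\xi)$.*

**Proof:** By Corollary 4.3, $K^{cc}_{n+1}(\xi_+)=\pi_n\mathbb D(B;p)$. This group maps onto the kernel of $1-sh$ on $K_n\mathcal S^{\mathbb N}$, with kernel the cokernel of $1-sh$ on $K_{n+1}\mathcal S^{\mathbb N}$. Proposition 3.4 and Lemma 2.2(b) identify these two groups with $K_n(B;p)_c$ and $\lim^1K_{n+1}(B;p)_\epsilon$.

Corollary 4.3 also gives an exact sequence

$$\cdots\to\pi_n\mathbb D(B;p)\xrightarrow{\partial}K_n(X)\to K_n^{cc}(\xi)\to\pi_{n-1}\mathbb D(B;p)\xrightarrow{\partial}\cdots .$$

The towers of $(pt;X)$ are pro-constant, so by naturality $\partial$ kills the $\lim^1$ subgroup. Dividing each $\pi_n\mathbb D(B;p)$ by this subgroup gives the required complex. It remains exact at $K_n(B;p)_c$ and at $K_n(X)$. Its homology at $K_n^{cc}(\xi)$ is the intersection of $\operatorname{Ker}\partial$ with $\lim^1K_n(B;p)_\epsilon$, which is the whole of the latter group. $\square$

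Taking $X$ to be a point gives the unreduced part of Theorem 1.1. The $cc$ groups of a tame pair are those of its holink diagram, by [ACM, Definition 4.10]. So the unreduced part of Theorem 1.2 follows as well.

## 6. COMPUTATION BY OPEN COVERS.

In this section we prove Theorem 1.3.

**6.1. The comparison map.** A homotopy colimit over the sets $U_\sigma$ may also be taken over the poset of all open sets $W$ contained in some member of $\mathcal U$. Indeed, for such a $W$, the $\sigma$ with $W\subseteq U_\sigma$ form the face poset of a simplex, so cofinality applies. This makes $\mathbb H(\mathcal U;p)$ functorial under refinement. Finite open covers of $B$ have a cofinal sequence, so we may treat these spectra as a tower.

Lemma 3.3(a) and induction on the number of open sets give the first equivalence below. The second arrow forgets control, using (1):

$$\mathbb K\mathcal S^I(B;p)\xleftarrow{\simeq}\operatorname*{hocolim}_\sigma\mathbb K\mathcal S^I(U_\sigma;p)\to\operatorname*{hocolim}_\sigma\prod\nolimits'\mathbb K(p^{-1}U_\sigma)\simeq\prod\nolimits'\mathbb H(\mathcal U;p).\tag{2}$$

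These maps are natural in $I$, in $\mathcal U$ and in $(B;p)$. By Proposition 3.4 and Lemma 2.1, they come from pro-morphisms

$$\rho_{\mathcal U}:\{K_n(B;p)_\epsilon\}\to H_n(\mathcal U;p).$$

Together these form a natural pro-morphism $\rho:\{K_n(B;p)_\epsilon\}\to\{H_n(\mathcal U;p)\}$.

Call $\mathcal U$ *good* if each $(U_\sigma;p)$ with $U_\sigma\neq\emptyset$ is homotopy equivalent to a controlled space of the form $(pt;X)$.

**Lemma 6.1.** *If $\mathcal U$ is good, then $\rho_{\mathcal U}$ is a pro-isomorphism.*

**Proof:** By Lemma 3.3(b) and (1), the second arrow of (2) is an equivalence for each $\sigma$ and each $I$. Apply Lemma 2.1. $\square$

**6.2. Approximation by good covers.** Let $\mathcal U=\{U_a\}_{a\in A}$ be any finite open cover. Let $\Delta_{\mathcal U}$ be the simplex spanned by $A$, with the $\ell^1$ metric. Define a controlled space $p_{\mathcal U}:E_{\mathcal U}\to\Delta_{\mathcal U}$ by

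$$E_{\mathcal U}=\{(e,t)\in E\times\Delta_{\mathcal U}:p(e)\in U_a\text{ whenever }t_a>0\},\qquad p_{\mathcal U}(e,t)=t.$$

Let $pr:E_{\mathcal U}\to E$ be the other projection, and let $W_a=\{t:t_a>0\}$.

Moving $t$ linearly to the barycenter of $\sigma$ deforms $(W_\sigma;p_{\mathcal U})$ onto $(pt;p^{-1}U_\sigma)$. So the cover $\mathcal W=\{W_a\}$ is good, and $pr$ induces an equivalence $\mathbb H(\mathcal W;p_{\mathcal U})\simeq\mathbb H(\mathcal U;p)$. Lemma 6.1 gives a pro-isomorphism

$$r_{\mathcal U}:\{K_n(\Delta_{\mathcal U};p_{\mathcal U})_\delta\}_\delta\to H_n(\mathcal U;p).$$

Choose a partition of unity $\phi:B\to\Delta_{\mathcal U}$ with the closed support of $\phi_a$ inside $U_a$. Then $s(e)=(e,\phi p(e))$ defines a morphism $(B;p)\to(\Delta_{\mathcal U};p_{\mathcal U})$. We have $pr\circ s=1$, and by naturality

$$\rho_{\mathcal U}=r_{\mathcal U}s_* .\tag{3}$$

Suppose that $\mathcal U$ has mesh $\le\epsilon$. Every sufficiently small subset of $\Delta_{\mathcal U}$ lies in some $W_a$, so $pr$ is an $(\eta,\epsilon)$-map for small $\eta$. We can therefore define

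$$\alpha_{\mathcal U}=pr_*r_{\mathcal U}^{-1}:H_n(\mathcal U;p)\to K_n(B;p)_\epsilon .$$

**Proof of Theorem 1.3:** By (3), $\alpha_{\mathcal U}\rho_{\mathcal U}=pr_*s_*$ is the canonical map from the tower to its term $K_n(B;p)_\epsilon$. Since $\epsilon$ is arbitrary, $\rho$ is a monomorphism of pro-groups.

To prove that it is an epimorphism, fix $\mathcal U$, $\phi$ and $s$. Represent $r_{\mathcal U}$ by a homomorphism $r$ defined on $K_n(\Delta_{\mathcal U};p_{\mathcal U})_\delta$. Let $\epsilon$ be any number so small that $s$ is an $(\epsilon,\delta)$-map. By (3), it suffices to find a refinement $\mathcal V$ of $\mathcal U$, of mesh $\le\epsilon$, such that

$$r\,s_*\alpha_{\mathcal V}:H_n(\mathcal V;p)\to H_n(\mathcal U;p)$$

is the refinement map.

Choose $\mathcal V=\{V_b\}$, with nonempty members and mesh $\le\epsilon$, so fine that $\operatorname{diam}\phi(V_b)\le\delta/4$, and that $V_b\subseteq U_a$ whenever $V_b$ meets the support of $\phi_a$. Pick $x_b\in V_b$, and pick $a(b)$ with $\phi_{a(b)}(x_b)>0$. Let $\lambda,\mu:\Delta_{\mathcal V}\to\Delta_{\mathcal U}$ be the affine maps with $\lambda(b)=\phi(x_b)$ and $\mu(b)=a(b)$.

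If $(e,t)\in E_{\mathcal V}$ and $\lambda(t)_a>0$, then some $b$ has $t_b>0$ and $\phi_a(x_b)>0$, whence $p(e)\in V_b\subseteq U_a$. So $1\times\lambda$ and $1\times\mu$ are morphisms $(\Delta_{\mathcal V};p_{\mathcal V})\to(\Delta_{\mathcal U};p_{\mathcal U})$, and they are linearly homotopic. The map $\mu$ carries $W_b$ into $W_{a(b)}$, and $1\times\mu$ commutes with $pr$. By naturality of (2),

$$r(1\times\lambda)_*r_{\mathcal V}^{-1}=r(1\times\mu)_*r_{\mathcal V}^{-1}$$

is the refinement map.

On the other hand, for $(e,t)\in E_{\mathcal V}$ we have

$$|\lambda(t)-\phi p(e)|\le\sum_bt_b\,|\phi(x_b)-\phi p(e)|\le\delta/4 .$$

Also $\lambda$ is $1$-Lipschitz, and the fibres of $pr:E_{\mathcal U}\to E$ are convex. Hence the linear homotopy from $1\times\lambda$ to $s\circ pr$ stays in $E_{\mathcal U}$, and is an $(\eta,\delta)$-map for $\eta\le\delta/8$. By Lemma 3.2,

$$r\,s_*\alpha_{\mathcal V}=r(s\circ pr)_*r_{\mathcal V}^{-1}=r(1\times\lambda)_*r_{\mathcal V}^{-1}.$$

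Thus $\rho$ is an epimorphism. Pro-groups form an abelian category, so $\rho$ is an isomorphism.

Finally, take $I=\mathbb N$. By Lemma 2.2(a), the map $\mathbb K\mathcal S^{\mathbb N}(B;p)\to\operatorname{holim}_{\mathcal U}\prod'\mathbb H(\mathcal U;p)$ given by (2) induces $\rho^\natural$ on homotopy groups. It is therefore an equivalence, and it commutes with $sh$. Taking fibres of $1-sh$ gives

$$\mathbb D(B;p)\simeq\operatorname*{holim}_{\mathcal U}\mathbb H(\mathcal U;p).\tag{4}$$

With Corollary 4.3, this is the second assertion. $\square$

## 7. THE REDUCED GROUPS.

Here $R=\mathbb Z$, so that $\mathbb K(\mathbb Z)$ is connective.

**7.1. Definitions and exact sequences.** A singular simplex of $E$ is a morphism $(\Delta^m;id)\to(B;p)$. This gives a natural *assembly map*

$$\mathbb A(E):=\operatorname*{hocolim}_{\Delta^m\to E}\mathbb D(\Delta^m;id)\to\mathbb D(B;p).$$

By homotopy invariance, $\mathbb A(E)\simeq E_+\wedge\mathbb K(\mathbb Z)$. When $B$ is a point, the map is the usual assembly map of [WW]. Let $\tilde{\mathbb D}(B;p)$ be its cofibre. Put

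$$\tilde K_n(X)=\pi_n\tilde{\mathbb D}(pt;X),\qquad\tilde K^{cc}_n(\xi)=\pi_n\operatorname{cofibre}\big[\tilde{\mathbb D}(B;p)\to\tilde{\mathbb D}(pt;X)\big].$$

As before, $\tilde K_{n+1}^{cc}(\xi_+)=\pi_n\tilde{\mathbb D}(B;p)$.

Lemma 2.2(c) and Proposition 3.4 give a map $\operatorname{holim}K(B;p)_\epsilon\to\mathbb D(B;p)$. Its cofibre is the fibre of $1-sh$ on $\tau_{<0}\mathbb K\mathcal S^{\mathbb N}$, and so has homotopy only in negative degrees. Since $\mathbb A(E)$ is connective, the assembly map lifts canonically to this homotopy limit. Let $\tilde K(B;p)_\epsilon$ be the cofibre of $\mathbb A(E)\to K(B;p)_\epsilon$. Define $\tilde K_n(B;p)_\epsilon$ to be its $n$th homotopy group for $n\ge0$, and to be $K_n(B;p)_\epsilon$ for $n<0$.

**Proof of the reduced parts of Theorems 1.1 and 1.2:** The map $\operatorname{holim}\tilde K(B;p)_\epsilon\to\tilde{\mathbb D}(B;p)$ has the same cofibre as its unreduced form. It is therefore an isomorphism on $\pi_n$ for $n\ge0$. For these $n$, Theorem 1.1 is the Milnor sequence of the homotopy limit.

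For $n<0$ we have $\pi_n\tilde{\mathbb D}=\pi_n\mathbb D$. The kernels of the surjections $K_0(B;p)_\epsilon\to\tilde K_0(B;p)_\epsilon$ form a quotient of a constant tower, so these surjections induce an isomorphism on $\lim^1$. Hence the reduced sequence is the unreduced one.

The second half of the proof of Theorem 5.1 now applies to $\tilde{\mathbb D}$, and gives Theorem 1.2. $\square$

**7.2. Comparison with the reduced groups of [ACM].** A *geometric automorphism* consists of a permutation of the basis, together with one signed path for each basis element. (An invertible morphism which is geometric in the sense of [ACM] has this form, as one sees by forgetting the paths.) Its *graph* has a vertex for each basis element and an edge for each path. The graph is a disjoint union of circles and lines, and it maps to the space carrying the module.

In [ACM], the reduced groups are defined as quotients. In degree $1$, one divides by the classes of geometric automorphisms. In degree $0$, one divides by the classes of geometric idempotents in the $\epsilon$ theory, and by the classes of modules in the $cc$ theory. Negative degrees are unchanged.

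**Lemma 7.1.** *Let $\Gamma$ be a disjoint union of points, lines and circles, and let $p:\Gamma\to B$ be any map to a compact metric space. Then $\tilde{\mathbb D}(B;p)\simeq0$, and $\pi_n\mathbb A(\Gamma)\to\{K_n(B;p)_\epsilon\}$ is a pro-isomorphism for all $n$.*

**Proof:** Every open set $V\subseteq\Gamma$ is again such a union. Since $\mathbb Z$ is regular, the fundamental theorem of $K$-theory shows that the assembly map $\mathbb A(V)\to\mathbb K(V)$ is an equivalence. By naturality, the composite $\mathbb A(\Gamma)\to\mathbb D(B;p)\to\mathbb H(\mathcal U;p)$ is

$$\mathbb A(\Gamma)\simeq\operatorname*{hocolim}_\sigma\mathbb A(p^{-1}U_\sigma)\to\operatorname*{hocolim}_\sigma\mathbb K(p^{-1}U_\sigma).$$

It is thus an equivalence for every $\mathcal U$. Apply Theorem 1.3 and (4). $\square$

**Proposition 7.2.** *For $n\le1$, the tower $\{\tilde K_n(B;p)_\epsilon\}$ is naturally pro-isomorphic to that of [ACM], and $\tilde K_n^{cc}(\xi)$ is naturally isomorphic to the group of [ACM]. No condition on path components is required.*

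**Proof:** There is nothing to prove for $n<0$, so let $n=0$ or $1$.

*The towers.* The rank on each path component is a left inverse to $\pi_0\mathbb A(E)=H_0(E)\to K_0(B;p)_\epsilon$. Hence $\tilde K_n(B;p)_\epsilon$ is the quotient of $K_n(B;p)_\epsilon$ by the image of $\pi_n\mathbb A(E)$. For $n=0$, this image is generated by identity maps of modules. Every geometric $\epsilon$-idempotent has the class of such an identity at scale $3\epsilon$, as shown in the proof of [ACM, Proposition 3.5]. This settles $n=0$.

For $n=1$ we work in the tower $K_1'$ of Proposition 3.5. Let $\Gamma\to E$ be the disjoint union of the graphs of all geometric automorphisms of finite modules on $E$, controlled over $B$ by composition with $p$. Every geometric $\delta$-automorphism lifts to one on $\Gamma$. By Lemma 7.1, for each $\epsilon$ there is a $\delta$ such that all these classes lie in the image of $\pi_1\mathbb A(E)$ at scale $\epsilon$.

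Conversely, $\pi_1\mathbb A(E)=H_1(E)\oplus H_0(E;\mathbb Z/2)$ is generated by images of $\pi_1\mathbb A(S^1)$. So it is enough to consider $(S^1;id)$. There, by Lemma 7.1, forgetting control is a pro-isomorphism onto $K_1(\mathbb Z[t^{\pm1}])=\{\pm t^m\}$. This group is generated by the constant automorphism $-1$ and by the rotation of any odd number of equally spaced points. These are geometric, with bound as small as we like. Thus the two subtowers agree as pro-groups.

*The $cc$ groups.* Let $\mathbb A(\xi)$ be the cofibre of $\mathbb A(E)\to\mathbb A(X)$. There is an exact sequence

$$\pi_n\mathbb A(\xi)\to K_n^{cc}(\xi)\to\tilde K_n^{cc}(\xi)\to\pi_{n-1}\mathbb A(\xi)\to K^{cc}_{n-1}(\xi).$$

Suppose that $x\in H_0(X)$ dies in $K_0^{cc}(\xi)$. Its image in $K_0(X)$ comes from $\pi_0\mathbb D(B;p)$, hence from $K_0(E)$. Taking ranks gives $x\in q_*H_0(E)$. So $\pi_0\mathbb A(\xi)\to K_0^{cc}(\xi)$ is injective, and $\tilde K_n^{cc}(\xi)$ is the quotient of $K_n^{cc}(\xi)$ by the image of $\pi_n\mathbb A(\xi)$. We must show that this image is the subgroup $F_n(\xi)$ used in [ACM].

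Consider a module in $\mathcal C(\xi)$ if $n=0$, or a geometric automorphism if $n=1$. Let $g:\Gamma\to cyl(q)$ be its basis or its graph, respectively. Put $\Gamma'=g^{-1}(E\times(0,\infty))$. Projection to $E$ and to $X$ gives a morphism

$$\xi'=(B\leftarrow\Gamma'\subseteq\Gamma)\to\xi .$$

The map $y\mapsto(y,\operatorname{height}g(y))$ lifts $g$ to the cylinder of $\xi'$, so our class comes from $K_n^{cc}(\xi')$. By Lemma 7.1, applied to $\Gamma'\to B$ and to $\Gamma\to pt$, we have $\tilde K^{cc}_*(\xi')=0$. Hence $F_n(\xi)$ lies in the image of $\pi_n\mathbb A(\xi)$.

The reverse inclusion is clear for $n=0$. For $n=1$ use the exact sequence

$$\pi_1\mathbb A(X)\to\pi_1\mathbb A(\xi)\to H_0(E)\to H_0(X).$$

The first group contributes the classes of signed loops in $X$, which are geometric. The kernel of the last map is generated by differences $[e_1]-[e_0]$ with $q(e_0)$ and $q(e_1)$ joined by a path. Such a path is a morphism to $\xi$ from $\xi''=(\{0,1\}=\{0,1\}\subseteq[0,1])$. So it remains to show that $K_1^{cc}(\xi'')=F_1(\xi'')$.

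The cylinder of $\xi''$ is a line. By Lemma 4.1 and Corollary 4.3, the index at one end is an isomorphism $K_1^{cc}(\xi'')\to K_0(\mathbb Z)=\mathbb Z$. The bilateral shift is geometric and has index $\pm1$. $\square$

## 8. VANISHING AND NONVANISHING OF $\lim^1$.

**Proof of Corollary 1.4:** An iterated mapping cylinder over a finite complex is a quotient of $\coprod_\tau F_\tau\times\tau$, glued by maps $F_\tau\to F_\sigma$ for faces $\sigma\subseteq\tau$. The linear contraction of the open star of $\sigma$ to its barycenter lifts to a deformation onto $F_\sigma$. So the open stars of the vertices form a good cover, and Lemma 6.1 applies. For a Hurewicz fibration over a finite complex, the same cover is good by homotopy lifting.

A compact ANR $B$ is homotopy dominated by a finite complex $P$. Lifting the homotopy shows that a fibration over $B$ is, as a controlled space, a homotopy retract of its pullback to $P$. A retract of a pro-constant tower is pro-constant.

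The reduced case follows from the long exact sequence involving the constant groups $\pi_*\mathbb A(E)$. $\square$

For a connected finite polyhedron $L$, let $B_L$ be the one point compactification of $L\times\mathbb N$. Let $a_n:H_n(L;\mathbb K(R))\to K_n(R\pi_1L)$ be the assembly map, and let $Q_n$ be its cokernel.

**Proposition 8.1.** *For all $n$,*

$$\lim{}^1K_n(B_L;id)_\epsilon\cong\prod_{\mathbb N}Q_n\Big/\bigoplus_{\mathbb N}Q_n .$$

**Proof:** Let $\mathcal U_N$ consist of the open vertex stars of the $N$th barycentric subdivisions of $L\times\{k\}$, for $k\le N$, together with the complement of these $N$ copies. These covers are cofinal, and

$$H_n(\mathcal U_N;id)=K_n(R)\oplus\bigoplus_{k\le N}H_n(L;\mathbb K(R))\oplus\bigoplus_{k>N}K_n(R\pi_1L).\tag{5}$$

Each bonding map is $a_n$ on one summand and the identity on the others. Replacing $K_n(R\pi_1L)$ by $\operatorname{Im}a_n$ gives a subtower with surjective bonding maps. The quotient tower is $\{\bigoplus_{k>N}Q_n\}$, whose $\lim^1$ is the stated group. Apply Theorem 1.3. $\square$

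From now on let $R=\mathbb Z$ and $\pi_1L=\mathbb Z/5$. Then $Q_1=Wh(\mathbb Z/5)\cong\mathbb Z$, so $\lim^1K_1(B_L;id)_\epsilon$ is uncountable.

The same group occurs in Theorem 1.2, for the tame pair $(B_L\times[0,1],B_L\times0)$. Indeed, the holink of this pair deforms over $B_L$ onto the vertical paths. So the complex of Theorem 1.2 is not always exact.

**Proposition 8.2.** *Let $p:B_L\times[-1,1]\to\Sigma B_L$ be the quotient map. Let $B_0$ and $B_1$ be the images of $B_L\times[-1,\frac12]$ and $B_L\times[-\frac12,1]$, so that their interiors cover $\Sigma B_L$. There is no exact sequence*

$$K_1(B_0;p)_c\oplus K_1(B_1;p)_c\to K_1(\Sigma B_L;p)_c\to K_0(B_0\cap B_1;p)_c ,$$

*and there is none for the reduced groups.*

**Proof:** Each $(B_\nu;p)$ is homotopy equivalent to $(pt;B_L)$, and the intersection is homotopy equivalent to $(B_L;id)$. The group $K_1(B_L)$ is countable. Since $a_0$ is injective, (5) shows that $K_0(B_L;id)_c$ is countable too. Thus both outer terms are countable.

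Apply Lemma 3.3 to the interiors of the $B_\nu$. By Proposition 3.4, Lemma 2.1 and the exactness of $\natural$, we obtain an exact sequence of pro-groups

$$\{K_1(B_L;id)_\epsilon\}\to K_1(B_L)\oplus K_1(B_L)\to\{K_1(\Sigma B_L;p)_\epsilon\}.$$

By (5), the cokernel of the first map is $K_1(B_L)\oplus\{\bigoplus_{k\le N}Q_1\}_N$, with projections as bonding maps. Since $\lim$ is left exact, $K_1(\Sigma B_L;p)_c$ contains the uncountable group $\prod_{\mathbb N}\mathbb Z$.

For $n=0,1$ and any $E$, the group $\pi_n\mathbb A(E)$ injects into $K_n(E)$, as rank and determinant show. Hence $\tilde K_n(B;p)_c=K_n(B;p)_c/\pi_n\mathbb A(E)$. For the spaces at hand $\pi_n\mathbb A(E)$ is countable, so the same count applies to the reduced groups. $\square$
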